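\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\title{Steady Natural Convection in an Unbounded Fluid\\ at Every Prandtl Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary Boussinesq equations with constant gravity and a localized axisymmetric heat source, in the whole space and in a half-space. For every finite Prandtl number and sources of any strength, we construct a smooth solution with decaying temperature and at most sublinearly growing velocity. At infinite Prandtl number, above a rigid heated floor, we construct a solution whose Dirichlet integral grows at most linearly with the radius.
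\end{abstract}

\section{Introduction}

In this paper, we construct steady flows generated by a localized heat source in an unbounded fluid under uniform gravity. The velocity, $u$, the pressure, $p$, and the excess temperature, $T$, solve
\begin{equation}\label{bous}
\begin{split}
u\cdot\nabla u-\Delta u+\nabla p&=Te_3,\\
u\cdot\nabla T-\kappa\Delta T&=Q,\\
\nabla\cdot u&=0
\end{split}
\end{equation}
in a domain $D$. Here $\kappa>0$ is the inverse of the Prandtl number and $Q\ge0$ has compact support. We write $x=(x',z)$, and $D$ is either $\R^3$ or $\R^3_+=\{z>0\}$. In the second case the floor is insulating and free of tangential stress:
\begin{equation}\label{bc}
u_3=\partial_zu_1=\partial_zu_2=\partial_zT=0\quad\text{on }\{z=0\}.
\end{equation}
We also treat the model of a mantle plume, in which the Prandtl number is infinite and the heat enters through a rigid floor:
\begin{equation}\label{stokes}
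\begin{gathered}
-\Delta u+\nabla p=Te_3,\qquad u\cdot\nabla T=\Delta T,\qquad\nabla\cdot u=0\quad\text{in }\R^3_+,\\
u=0,\qquad-\partial_zT=Q\quad\text{on }\{z=0\}.
\end{gathered}
\end{equation}

The theory of these flows begins with Zeldovich~\cite{Zel}, who found in 1937 the similarity laws of the laminar plume. At height $z$, its width is of order $z^{1/2}$, its temperature is of order $z^{-1}$, and its velocity is of order one. The corresponding boundary layer equations were studied by Yih~\cite{Yih} and Fujii~\cite{Fujii}. For the full system there are matched expansions~\cite{Baum} and numerical solutions~\cite{KL}, and Whittaker and Lister~\cite{WL} gave an asymptotic description of plumes at infinite Prandtl number. The rigorous theory in the whole space and in exterior domains, on the other hand, replaces $e_3$ by a field $\mathbf g(x)$ that decays at infinity. Hishida~\cite{His} considered the exterior problem in this setting. In $\R^3$, Jarr\'in~\cite{Jar} constructed small solutions for small $\mathbf g\in L^{3/2,1}$. Acevedo, Cortez and Jarr\'in~\cite{ACJ} obtained solutions for large data when $\mathbf g\in L^{3/2}\cap\dot H^{1/2}$, and they asked what happens when $\mathbf g=e_3$. We know of no published existence theorem for \eqref{bous} or \eqref{stokes} in these domains with a nontrivial source $Q\geq0$, however small.

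With constant gravity, the usual methods fail for two reasons. First, the work done by buoyancy below height $R$ is formally of order $R\int Q$, so Leray's energy estimate is not available. Second, a weak source is not a small perturbation. The conductive temperature decays like $|x|^{-1}$, and the response of a viscous fluid to such a force grows like $|x|$. One has to show that the flow itself reduces this growth.

\subsubsection*{Axisymmetric flows}

Let $r=|x'|$. We regard a function of $(r,z)$ as a function on $\R^3$, on the meridian plane $\Pi=\{x_2=0\}$, or on $\R^5$. Points of $\R^5$ are written $y=(y',z)$ with $r=|y'|$, and the Laplacian there is
\[
\Delta_5=\Delta+\frac2r\partial_r.
\]
An axisymmetric, divergence-free field without swirl has the form
\begin{equation}\label{vel}
u=(-x'f_z,\;2f+rf_r).
\end{equation}
Its stream function is $\psi=r^2f$. Its radial and vertical components are $-\psi_z/r$ and $\psi_r/r$, so that $u\cdot\nabla\psi=0$. Its vorticity is azimuthal, with component $r\Omega$, where $\Omega=-\Delta_5f$. The curl of the momentum equation in \eqref{bous} is
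\begin{equation}\label{vort}
u\cdot\nabla\Omega-\Delta_5\Omega=-\frac{T_r}{r}.
\end{equation}
The use of $\Omega$ goes back to~\cite{UY}; for the five-dimensional point of view, see~\cite{KNSS}.

\subsubsection*{The main results}

\begin{thm}\label{main}
Let $\kappa>0$, let $D$ be $\R^3$ or $\R^3_+$, and let $Q\in C_c^\infty(\overline D)$ be axisymmetric, non-negative and not identically zero. Then \eqref{bous}, with \eqref{bc} if $D=\R^3_+$, has an axisymmetric solution without swirl that is smooth in $\overline D$ and satisfies
\begin{equation}\label{Tdecay}
0<T(x)\le C\,\frac{\log(2+|x|)}{1+|x|}
\end{equation}
and, for every $\eps>0$,
\begin{equation}\label{growth}
|u(x)|\le C_\eps(1+|x|)^{13/14+\eps},\qquad|u(x',z)-u(0,z)|\le C|x'|.
\end{equation}
If $D=\R^3$, one may also prescribe $u(0)=me_3$ for any $m\in\R$.
\end{thm}

The bounds \eqref{growth} place $u$ in the class of the Liouville theorem of Pan and Li~\cite{PL}. That theorem says that an unforced steady axisymmetric flow without swirl is constant if it satisfies \eqref{growth} with any exponent less than one. It fails at exponent one, because of the straining flow $(-x',2z)$. In the half-space, the only solution in our class with $Q=0$ and $T\to0$ is therefore the state of rest. In this sense, the flow in Theorem~\ref{main} is driven by the source alone. In the whole space the uniform vertical streams remain, which accounts for the parameter $m$.

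Without inertia we can say more. Let $B_R^+=B_R\cap\R^3_+$.

\begin{thm}\label{creep}
Let $Q\in C_c^\infty(\R^2)$ be radial and non-negative, with $P=\int Q>0$. Then \eqref{stokes} has an axisymmetric solution without swirl that is smooth up to the floor and satisfies \eqref{Tdecay} and
\begin{equation}\label{linear}
\int_{B_R^+}\Big(|\nabla u|^2+\frac{|u|^2}{R^2}\Big)dx\le C_0PR\quad\text{for all }R>0,
\end{equation}
where $C_0$ is an absolute constant. For the point source $Q=P\delta_0$, there is a distributional solution that satisfies \eqref{linear} and $0\le T\in L^{3,\infty}$.
\end{thm}

The rate in \eqref{Tdecay} is that of Zeldovich up to the logarithm, and \eqref{linear} agrees with the formal work of buoyancy. We do not expect the exponent $13/14$ to be optimal. At finite Prandtl number we do not prove that the velocity is bounded, or that it vanishes at infinity away from the plume. We do not address uniqueness or convergence to a similarity profile.

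The idea behind Theorem~\ref{main} is the following. Estimates that hold for an arbitrary drift put $\Omega$ in $L^q(\R^5)$ only for $q>5$, while sublinear growth requires some $q<5$. The gain comes from the geometry of the meridian plane. By the maximum principle, every level curve of a transported quantity meets any connected set that contains the axis and the sources of that quantity. Strong advection also aligns level curves with streamlines. Since $\psi=0$ on the axis, $\psi$ must be small on most level curves of $T$, and then on most level curves of the main part of $\Omega$. An energy identity on the region enclosed by such curves gives the improvement. Level curves are a classical tool for steady flows in two variables~\cite{Amick,KPR}, and estimates of the oscillation along streamlines appear for prescribed cellular flows in~\cite{NPR}.

In Section~\ref{trunc}, we truncate the coupling, prove a priori bounds that do not depend on the truncation, and apply a fixed point theorem. In Section~\ref{limit}, we remove the truncation and prove Theorem~\ref{main}. Section~\ref{inf} contains the proof of Theorem~\ref{creep}, which rests on a bounded conjugate function for the temperature.

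\section{The Truncated Problem}\label{trunc}

We treat both domains at once by working on $\R^3$. If $D=\R^3$, let $\sigma=1$. If $D=\R^3_+$, let $\sigma=\operatorname{sign}z$ and $m=0$, and extend $Q$ to a Lipschitz function that is even in $z$. Fix $R_0$ with $\supp Q\subset B_{R_0}$. Let $\chi(x)=\chi_1(x/L)$, where $L\ge1$ and $\chi_1\in C_c^\infty(B_1)$ is radial, takes values in $[0,1]$, and equals one on $B_{1/2}$.

Let $Y$ be the Banach space of functions $W(r,z)$ in $C^{0,1/2}(\R^5)$ that vanish outside $B_L$ and, if $D=\R^3_+$, are odd in $z$. For $W\in Y$, let
\[
f=N*W-(N*W)(0)+m/2,
\]
where $N$ is the fundamental solution of $-\Delta_5$, and define $u$ by \eqref{vel}. Both $u$ and $\nabla u$ are bounded and continuous. Let $T$ and $\Omega$ be the solutions, vanishing at infinity, of
\begin{equation}\label{sys}
u\cdot\nabla T-\kappa\Delta T=Q,\qquad
u\cdot\nabla\Omega-\Delta_5\Omega=F:=-\sigma\chi\frac{T_r}{r}.
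\end{equation}
They exist by Lemma~\ref{lin} below. The temperature is positive and belongs to $C^{2,1/2}_{loc}$. Since $T_r/r=\partial_2^2T$ on $\Pi$, the function $T_r/r$ is locally H\"older continuous and $|F|\le|\nabla^2T|$. If $D=\R^3_+$, then $T$ is even in $z$, while $f$, $F$ and $\Omega$ are odd. The truncated problem is
\begin{equation}\label{fix}
W=\lambda\chi\Omega,\qquad\lambda\in[0,1].
\end{equation}
A related device, in which the vorticity is mollified in the equation for the stream function, was used for Boussinesq fronts in~\cite{Hen}. Our estimates use only that $W\Omega\ge0$ and $|W|\le|\Omega|$.

\begin{prop}\label{apriori}
Let $14/3<q\le6$. There is a constant $C$, independent of $L$ and $\lambda$, such that every solution of \eqref{sys}--\eqref{fix} satisfies
\[
\|\nabla f\|_\infty+\|W\|_{L^q(\R^5)}+\|\Omega\|_{L^{10}(\R^5)}\le C.
\]
\end{prop}

Unless we indicate otherwise, integrals and norms are taken over $\R^3$. We write $A\lesssim B$ if $A\le CB$, with $C$ depending only on $\kappa$, $Q$, $m$ and the exponents involved. The letter $\eps$ denotes an arbitrarily small positive exponent. Set
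\[
I_{\alpha,q}(w)=\int r^\alpha|w|^q\,dx,\qquad
M=1+\|\nabla f\|_\infty+I_{6,10}(\nabla^2f)^{1/10},
\]
where $\nabla^2f$ is the Hessian in $\R^5$. Note that $I_{2,q}(w)$ is a constant multiple of $\|w\|_{L^q(\R^5)}^q$, and that $M$ is finite for each $W\in Y$. We will estimate the temperature and the vorticity in terms of $M$, and then show that $M\lesssim M^{3/4}$.

\subsubsection*{Bounds for the linear equations}

We begin with a weighted Sobolev inequality.

\begin{lem}\label{sob}
If $\alpha>-2$ and $w\in\dot H^1(\R^3)$ is axisymmetric, then
$I_{\alpha,2\alpha+6}(w)\lesssim\|\nabla w\|_2^{2\alpha+6}$.
\end{lem}
\begin{proof}
For $-2<\alpha\le0$, this is the Hardy--Sobolev inequality with cylindrical weight~\cite{Maz,BT}, which holds without symmetry. Let $\alpha>0$ and $s=2\alpha+6$. Tile the half-plane $\{r>0\}$ by dyadic squares such that $\rho\le r\le2\rho$ on a square of side $\rho$. Let $A$ be the solid obtained by rotating one of these squares. The rescaled planar Sobolev inequality gives
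\[
\Big(\int_Ar^\alpha|w|^s\,dx\Big)^{1/s}\lesssim\|\nabla w\|_{L^2(A)}+\|w\|_{L^6(A)}.
\]
We raise this to the power $s>6$, sum over the squares, and use $\|w\|_6\lesssim\|\nabla w\|_2$.
\end{proof}

The next lemma applies to both equations in \eqref{sys}. It is important that its last estimate involves only derivatives of the velocity.

\begin{lem}\label{lin}
Let $\mathcal D$ be $\kappa\Delta$ or $\Delta_5$. Let $G$ be bounded, axisymmetric and compactly supported, and let $K\ge\|G\|_1+\|G\|_2$. Then $u\cdot\nabla w-\mathcal Dw=G$ has a unique strong solution, on $\R^3$ or $\R^5$ respectively, that vanishes at infinity. For every Borel set $S\subset\R$, and for $t>0$, $\alpha>-2$ and $q>\alpha+3$,
\begin{gather}
\|\nabla w\|_2^2\lesssim\int|Gw|,\qquad\int_{\{w\in S\}}|\nabla w|^2\lesssim K|S|,\label{l1}\\
\|w\|_\infty\lesssim K,\qquad|\{|w|>t\}|\lesssim(K/t)^3,\qquad I_{\alpha,q}(w)\lesssim K^q,\label{l2}\\
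\|\nabla^2w\|_2+\|u\cdot\nabla w\|_2\lesssim M^{2/3}K.\label{l3}
\end{gather}
\end{lem}
\begin{proof}
The Dirichlet problem in a ball of $\R^3$ or $\R^5$ has a unique solution, which lies in $W^{2,q}$ for all finite $q$~\cite[Theorem 9.15]{GT}. The proofs of \eqref{l1} and \eqref{l2} below apply to these solutions. Letting the radius tend to infinity, we obtain a bounded axisymmetric solution $w\in L^6$. It is globally Lipschitz by interior estimates, so it vanishes at infinity. Uniqueness follows from the maximum principle. Also, $w\in H^2_{loc}(\R^3)$ in both cases, since $r^{-2}\in L^{3/2}_{loc}(\R^5)$.

Suppose that $S$ avoids a neighborhood of zero, and let $h(s)=\int_0^s1_S$ and $H(s)=\int_0^sh\ge0$. We multiply the equation by $h(w)$, which has compact support, and integrate. The advection term vanishes, and
\begin{equation}\label{axis}
-\int\frac2r\partial_rH(w)\,dx=4\pi\int_\R H(w(0,z))\,dz\ge0.
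\end{equation}
Hence $\int_{\{w\in S\}}|\nabla w|^2\lesssim\int Gh(w)$. Since $|h(s)|\le\min(|s|,|S|)$, monotone convergence gives \eqref{l1}.

The Sobolev inequality for $\min(|w|,t)$ now gives the bound on the measure of $A_t=\{|w|>t\}$. Taking $S=\{|s|>k\}$ above, we also find that
\[
(l-k)|A_l|^{1/6}\lesssim\|G\|_2|A_k|^{1/3}\quad\text{for }l>k>0.
\]
As $|A_K|\lesssim1$, Stampacchia's iteration yields $\|w\|_\infty\lesssim K$. By \eqref{l1}, the image of the measure $|\nabla w|^2dx$ under $w$ has density at most $CK$. Thus
\begin{equation}\label{weighted}
\int_{\{w\neq0\}}|w|^{\beta-2}|\nabla w|^2\lesssim K^\beta\quad\text{for all }\beta>1.
\end{equation}
Lemma~\ref{sob}, applied to $|w|^{\beta/2}$ with $\beta=q/(\alpha+3)$, completes the proof of \eqref{l2}.

We turn to \eqref{l3}. For smooth, compactly supported, axisymmetric $v$, integration by parts gives
\[
\int\frac{v_r}r\Delta v\,dx=\int\frac{v_r^2}{r^2}\,dx+\pi\int_\R v_z(0,z)^2dz\ge0.
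\]
Therefore $\|\nabla^2v\|_2^2=\|\Delta v\|_2^2\lesssim\int\mathcal Dv\,\Delta v$. By density, this holds for $v=w\chi_1(\cdot/R)$. Since $w\in L^6$ and $\nabla w,\mathcal Dw\in L^2$, we may let $R\to\infty$. We conclude that $X=\|\nabla^2w\|_2$ is finite and that
\[
X^2\lesssim\int(u\cdot\nabla w-G)\Delta w=-\int\partial_iu_j\,\partial_iw\,\partial_jw-\int G\Delta w.
\]
By \eqref{vel}, we have $|\nabla u|\lesssim|\nabla f|+r|\nabla^2f|$. Hence
\[
\int|\nabla u|^6w^4\lesssim\|\nabla f\|_\infty^6I_{0,4}(w)+I_{6,10}(\nabla^2f)^{3/5}I_{6,10}(w)^{2/5}\lesssim M^6K^4.
\]
H\"older's inequality and \eqref{weighted} with $\beta=10/9$ then give
\[
\int|\nabla u||\nabla w|^2\le\Big(\int|\nabla u|^6w^4\Big)^{1/6}\Big(\int_{\{w\ne0\}}|w|^{-8/9}|\nabla w|^2\Big)^{3/4}\|\nabla w\|_6^{1/2}
\lesssim MK^{3/2}X^{1/2}.
\]
Thus $X^2\lesssim MK^{3/2}X^{1/2}+KX$, so that $X\lesssim M^{2/3}K$. The bound on $u\cdot\nabla w$ follows from the equation.
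\end{proof}

For $w=T$, we may take $K$ to be a constant. In particular, $\|T\|_\infty\lesssim1$ and $\|F\|_2\lesssim M^{2/3}$.

\subsubsection*{A bound on vorticity by temperature}

Hardy's inequality with the weight $r^{-2}$ fails in $\R^3$, so $F$ is not controlled by $\nabla T$ alone. We use the second derivatives of $T$ in a thin region around the axis.

\begin{lem}\label{source}
Let $S\subset(0,\infty)$ be a Borel set with $|S|\le\mu$, where $\mu>0$, and let $\phi\in\dot H^1$ be axisymmetric. Then
\begin{equation}\label{s1}
\int_{\{T\in S\}}|F\phi|\lesssim M^{2/3}\mu^{1/2-\eps}\|\nabla\phi\|_2.
\end{equation}
Moreover, for $0<\theta\le1$,
\begin{equation}\label{s2}
\|F1_{\{T>\theta\}}\|_1+\|F\|_2\lesssim M^{2/3}\theta^{-\eps}.
\end{equation}
\end{lem}
\begin{proof}
As $T$ is bounded, we may assume that $\mu\lesssim1$. The set $A=\{r<\mu^{3/2}T^3\}$ has measure at most $\mu^{3/2}I_{-1,3}(T)\lesssim\mu^{3/2}$. Hence
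\[
\int_A|F\phi|\le\|F\|_2\|\phi\|_6|A|^{1/3}\lesssim M^{2/3}\mu^{1/2}\|\nabla\phi\|_2.
\]
Let $0<\eta<1/10$. Outside $A$ we have $r^{-1}\le\mu^{-3\eta/2}T^{-3\eta}r^{\eta-1}$. The rest of the integral is therefore at most
\[
\mu^{-3\eta/2}\Big(\int_{\{T\in S\}}T^{-10\eta}|\nabla T|^2\Big)^{1/2}\Big(\int r^{2\eta-2}T^{4\eta}\phi^2\Big)^{1/2}.
\]
By \eqref{l1}, the first integral is at most $C\int_Ss^{-10\eta}ds\lesssim\mu^{1-10\eta}$. For the second, let $\alpha=2\eta-2$ and $q=2\alpha+6=2+4\eta$. H\"older's inequality and Lemma~\ref{sob} bound it by
\[
I_{\alpha,q}(T)^{4\eta/q}I_{\alpha,q}(\phi)^{2/q}\lesssim\|\nabla\phi\|_2^2.
\]
Taking $\eta$ small proves \eqref{s1}.

Now take $S=(\theta,2\theta]$ and $\phi=\min(T/\theta,1)$. By \eqref{l1}, $\|\nabla\phi\|_2\lesssim\theta^{-1/2}$, so $\int_{\{\theta<T\le2\theta\}}|F|\lesssim M^{2/3}\theta^{-\eps}$. A dyadic sum gives \eqref{s2}.
\end{proof}

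\begin{cor}\label{crude}
If $\alpha>-2$ and $\alpha+3<q\le2\alpha+6$, then $I_{\alpha,q}(\Omega)^{1/q}\lesssim M^{2/3}$.
\end{cor}
\begin{proof}
Let $F_0=F1_{\{T>1\}}$, and let $F_j=F1_{\{2^{-j}<T\le2^{1-j}\}}$ for $j\ge1$. Only finitely many of these are nonzero, since $T>0$ and $F$ has compact support. Write $\Omega=\sum\Omega_j$, where $\Omega_j$ is the solution with source $F_j$. Fix $q_0\in(\alpha+3,q)$ and let $q_1=2\alpha+6$. By \eqref{l2} and \eqref{s2},
\[
I_{\alpha,q_0}(\Omega_j)^{1/q_0}\lesssim M^{2/3}2^{\eps j}.
\]
By Lemma~\ref{sob}, \eqref{l1} and \eqref{s1},
\[
I_{\alpha,q_1}(\Omega_j)^{1/q_1}\lesssim\|\nabla\Omega_j\|_2\lesssim M^{2/3}2^{-(1/2-\eps)j}.
\]
For small $\eps$, interpolation in $L^q(r^\alpha dx)$ gives a bound that is summable in $j$.
\end{proof}

\subsubsection*{A bound on the stream function along level curves}

With $\alpha=2$, Corollary~\ref{crude} stops at the critical exponent $q=5$. We now develop the geometric facts that take us below it. Let $w$ be as in Lemma~\ref{lin}, and suppose that it is of class $C^2$ on $\{w>0\}$. By Sard's theorem, almost every $s>0$ is a regular value of $w|_\Pi$. For such $s$, the set $\Pi\cap\{w=s\}$ is a finite, possibly empty, union of Jordan curves. We denote by $V_w(s)$ the total variation of $\psi$ along these curves.

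\begin{lem}\label{curves}
For all $t>0$,
\[
\int_t^\infty V_w(s)\,ds\lesssim M^{2/3}K^{5/2}t^{-3/2}.
\]
Furthermore, let $Z\subset\Pi$ be a connected set that contains the axis and $\Pi\cap\supp G$. If $s>0$ is a regular value, then each component of $\Pi\cap\{w=s\}$ meets $Z$.
\end{lem}
\begin{proof}
We have $\psi_rw_z-\psi_zw_r=r\,u\cdot\nabla w$. The coarea formula on $\Pi$ gives
\[
\int_t^\infty V_w(s)\,ds=\frac1\pi\int_{\{w>t\}}|u\cdot\nabla w|\,dx,
\]
and the first claim follows from the Cauchy--Schwarz inequality, \eqref{l2} and \eqref{l3}.

Suppose that a component $\gamma$ misses $Z$. Since $Z$ is connected and unbounded, it lies in the exterior of $\gamma$. The region inside $\gamma$ then stays away from the axis, and $w$ solves a homogeneous elliptic equation there. By the maximum principle, $w\equiv s$ in this region. This is impossible, because $\nabla w\ne0$ on $\gamma$.
\end{proof}

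We first apply this to the temperature.

\begin{lem}\label{good}
For $0<\theta\le1$, there are a connected set $Z\subset\Pi$ containing the axis and a function $\zeta\in C_c^\infty((\theta,\infty))$, with $0\le\zeta\le1$, such that
\[
\sup_Z|\psi|\lesssim M\theta^{-5/2},\qquad\Pi\cap\{T\in\supp\zeta\}\subset Z,\qquad
\big|\{0<s\le\|T\|_\infty:\zeta(s)\ne1\}\big|\le3\theta.
\]
\end{lem}
\begin{proof}
Let $\Psi=C_1M\theta^{-5/2}$, with $C_1$ large. Let $Z$ be the component of the open set $\Pi\cap\{|\psi|<2\Psi\}$ that contains the axis, and let $Z_0$ be the union of the axis and $\Pi\cap B_{R_0}$. Since $|f|\le|m|+MR_0$ on $B_{R_0}$, we have $|\psi|<\Psi$ on $Z_0$. In particular, $Z_0\subset Z$.

Let $E$ be the set of $s>\theta$ such that $\Pi\cap\{T=s\}\subset Z$. It is open, because $Z$ is open and $T$ vanishes at infinity. Suppose that $s>\theta$ is a regular value with $V_T(s)<\Psi$. By Lemma~\ref{curves}, each level curve meets $Z_0$. Hence $|\psi|<2\Psi$ along it, and it lies in $Z$. Thus $s\in E$. By Lemma~\ref{curves} and Chebyshev's inequality,
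\[
|(\theta,\infty)\setminus E|\le CM^{2/3}\theta^{-3/2}/\Psi\le\theta.
\]
Choose a compact subset of $E\cap(\theta,\|T\|_\infty)$ that omits measure at most $\theta$, and take $\zeta\in C_c^\infty(E)$ equal to one on it.
\end{proof}

\subsubsection*{An improved bound on vorticity}

The following estimate is the center of the proof. The large power of $M$ in it will be harmless.

\begin{prop}\label{gain}
If \eqref{fix} holds and $0<t\le1$, then
\[
\int_{\{|W|>4t\}}r^2W^2\,dx\lesssim M^7t^{-8/3-\eps}.
\]
\end{prop}
\begin{proof}
Let $\theta=t^{16/15}$, and take $Z$ and $\zeta$ from Lemma~\ref{good}. Write $\Omega=w+b$, where $w$ and $b$ solve the second equation in \eqref{sys} with the sources $G=\zeta(T)F$ and $F-G$. By \eqref{l1} and \eqref{s1}, $\|\nabla b\|_2\lesssim M^{2/3}\theta^{1/2-\eps}$. Lemma~\ref{sob} with $\alpha=2$ then gives
\begin{equation}\label{bad}
\int_{\{|b|>t\}}r^2b^2\le t^{-8}I_{2,10}(b)\lesssim M^{20/3}t^{-8}\theta^{5-10\eps}\le M^7t^{-8/3-11\eps}.
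\end{equation}

By \eqref{s2}, Lemma~\ref{lin} applies to $w$ with $K=CM^{2/3}\theta^{-\eps}$. The source $G$ is H\"older continuous, except possibly across $\{z=0\}$ in the half-space case. In that case $w$ is odd in $z$. Hence $w$ is of class $C^2$ wherever it is nonzero, and Lemma~\ref{curves} applies. Choose a regular value $s\in(t,2t)$ with $V_w(s)\lesssim M^{2/3}K^{5/2}t^{-5/2}$, and let $U=\{w>s\}$. Since $\Pi\cap\supp G\subset Z$, every component of $\Pi\cap\partial U$ meets $Z$. Therefore
\begin{equation}\label{psismall}
|\psi|\lesssim M\theta^{-5/2}+V_w(s)\lesssim M^{7/3}t^{-8/3}\quad\text{on }\partial U\cup\supp G.
\end{equation}

We first integrate the equation for $w$ over the bounded set $U$. The advection term vanishes, and the axis term has the sign shown in \eqref{axis}. This gives
\[
\int_{\partial U}|\nabla w|\,dS\le\int_UG\le K.
\]
Next, we multiply the equation by $\psi=r^2f$ and integrate over $U$. The advection term vanishes again, as it is the integral of $\nabla\cdot(u\psi(w-s)_+)$. The measure $r^2dx$ is a multiple of Lebesgue measure on $\R^5$, so we may apply Green's formula there to the term with $\Delta_5$. Using $-\Delta_5f=W$, we obtain
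\[
\int r^2W(w-s)_+\,dx=\int_UG\psi\,dx-\int_{\partial U}\psi|\nabla w|\,dS.
\]
With \eqref{psismall}, it follows that
\begin{equation}\label{energy}
\Big|\int r^2W(w-s)_+\Big|\lesssim M^{7/3}t^{-8/3}K\lesssim M^3t^{-8/3-2\eps}.
\end{equation}

We claim that, at every point,
\begin{equation}\label{point}
W^21_{\{W>4t\}}\le4W(w-s)_++16\,b^21_{\{|b|>t\}}.
\end{equation}
Suppose first that $W>4t$, so that $\Omega\ge W>2s$. If $|b|\le\Omega/4$, then $w-s\ge\Omega/4\ge W/4$. Otherwise, $|b|>W/4>t$. In both cases \eqref{point} holds. If $W\le4t$, we need only check that the right side is non-negative. Its first term is negative only when $W<0$ and $w>s$. Then $\Omega<0$, so $|b|=|\Omega|+w$ exceeds $|W|$, $w$ and $t$. The second term thus dominates the first, and the claim is proved.

Multiplying \eqref{point} by $r^2$ and using \eqref{bad} and \eqref{energy}, we obtain the desired bound on $\{W>4t\}$, after renaming $\eps$. The same argument with $-w$, $-b$ and $-W$ gives the bound on $\{W<-4t\}$.
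\end{proof}

\subsubsection*{A uniform bound on the strain}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Let $14/3<q\le6$. We use Corollary~\ref{crude} where $|W|>4$, and Proposition~\ref{gain} with $t=2^{-j}$ where $2^{2-j}<|W|\le2^{3-j}$. This gives
\begin{equation}\label{below}
I_{2,q}(W)\lesssim I_{2,6}(\Omega)+M^7\sum_{j\ge1}2^{-j(q-14/3-\eps)}\lesssim M^7.
\end{equation}
Let $q_1=19/4$ and $q_2=171/34$, so that
\[
\frac{14}3<q_1<5<q_2<10,\qquad\frac15=\frac1{10q_1}+\frac9{10q_2}.
\]
On $\R^5$, we have $|\nabla f|\lesssim|y|^{-4}*|W|$. We split this convolution at a radius $\rho$, apply H\"older's inequality to both parts, and optimize in $\rho$. Using \eqref{below} for $q_1$ and Corollary~\ref{crude} for $q_2$, we get
\[
\|\nabla f\|_\infty\lesssim\|W\|_{L^{q_1}(\R^5)}^{1/10}\|W\|_{L^{q_2}(\R^5)}^{9/10}\lesssim M^{14/95+3/5}\le M^{3/4}.
\]
The weight $|y'|^4$ belongs to the Muckenhoupt class $A_{10}(\R^5)$. Calder\'on--Zygmund operators are therefore bounded on $L^{10}(|y'|^4dy)$~\cite{CF}. Hence, by Corollary~\ref{crude},
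\[
I_{6,10}(\nabla^2f)^{1/10}\lesssim I_{6,10}(W)^{1/10}\lesssim M^{2/3}.
\]
We have shown that $M\lesssim M^{3/4}$, so $M\lesssim1$. The other bounds follow from \eqref{below} and Corollary~\ref{crude}.
\end{proof}

We can now solve the truncated problem.

\begin{prop}\label{exist}
For each $L\ge1$, problem \eqref{sys}--\eqref{fix} has a solution with $\lambda=1$. For every $R$, there is a constant $C_R$, independent of $L$, such that
\begin{equation}\label{local}
\|f\|_{C^{2,1/2}(B_R)}+\|T\|_{C^{2,1/2}(B_R)}+\|\Omega\|_{C^{1,1/2}(B_R)}\le C_R.
\end{equation}
\end{prop}
\begin{proof}
We first prove \eqref{local} for any solution and any $\lambda\in[0,1]$. By Proposition~\ref{apriori}, $f$ is bounded in $W^{2,10}_{loc}(\R^5)$, so $u$ is bounded in $C^{0,1/2}_{loc}$. Since $\|T\|_\infty\lesssim1$, Schauder estimates give the bound on $T$, and thus a local bound on $F$. Interior estimates on $\R^5$, together with the $L^{10}$ bound, then control $\Omega$ and finally $f$.

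Consider the map $\mathcal S:Y\to Y$ given by $\mathcal S(W)=\chi\Omega$. On bounded subsets of $Y$, the velocity is bounded in $C^1$. By Lemma~\ref{lin} and interior estimates, $T$ and $\Omega$ are then bounded in $L^6\cap L^\infty$ and in the norms appearing in \eqref{local}. Hence $\mathcal S$ is compact. If $W_n\to W$, the limit points of $T_n$ and $\Omega_n$ solve the limiting equations. They are Lipschitz and belong to $L^6$, so they vanish at infinity. By uniqueness, $\mathcal S$ is continuous. The solutions of $W=\lambda\mathcal S(W)$ are bounded in $Y$ by \eqref{local}, and the Leray--Schauder theorem~\cite[Theorem 11.3]{GT} gives a fixed point of $\mathcal S$.
\end{proof}

\section{Solutions of the Full System}\label{limit}

It remains to let $L\to\infty$ and to turn our integral estimates into pointwise ones. We start with a lemma on the temperature, which is also used in the next section.

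\begin{lem}\label{decay}
Let $T\in\dot H^1(\R^3)$ be bounded and non-negative, with $\|\nabla\min(T,t)\|_2^2\le Ct$ for all $t>0$. Suppose that $u\cdot\nabla T=\kappa\Delta T$ and $|u|\le C|x|$ for $|x|>R_0$, and that $\max_{|x|=\rho}T$ is non-increasing for $\rho>R_0$. Then $T$ satisfies the upper bound in \eqref{Tdecay}.
\end{lem}
\begin{proof}
Interior estimates on balls of radius $|x|^{-1}$ give $|\nabla T|\lesssim|x|$ for large $|x|$. Fix $x_0$ with $R=|x_0|$ large, and let $t=T(x_0)$ and $v=\min(T,t)$. By Hardy's inequality,
\[
\int\Big(|\nabla v|^2+\frac{v^2}{|x|^2}\Big)\lesssim t.
\]
Hence there is $\rho\in(R/2,R)$ such that $g(\xi)=v(\rho\xi)$ satisfies $\|g\|_{H^1(S^2)}^2\lesssim t/R$. The Lipschitz constant of $g$ is at most $CR^2$, and $\max g=t$ by monotonicity. We use the logarithmic Sobolev estimate of Brezis--Gallouet type~\cite{BG},
\[
\|g\|_\infty\lesssim(\log n)^{1/2}\|g\|_{H^1(S^2)}+n^{-1}\|\nabla g\|_\infty,\qquad n\ge2.
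\]
It follows by comparing the averages of $g$ over successive dyadic annuli, down to radius $1/n$. With $n=R^3$, we find that $t\lesssim(t\log R/R)^{1/2}+1/R$. Thus $t\lesssim\log R/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{local}, the solutions from Proposition~\ref{exist} converge locally along a sequence $L\to\infty$. The limit satisfies $-\Delta_5f=\Omega$, equation \eqref{vort}, and the temperature equation in $D$. Also, $u(0)=me_3$. In the half-space, parity gives $f=\Omega=T_z=0$ on the floor, which implies \eqref{bc}. Elliptic regularity, with these Dirichlet and Neumann conditions, shows that the limit is smooth in $\overline D$. By \eqref{vort}, the field $u\cdot\nabla u-\Delta u-Te_3$ has zero curl, so it equals $-\nabla p$ for a smooth function $p$. Thus we have a solution of \eqref{bous}.

The second bound in \eqref{growth} follows from \eqref{vel} and $\|\nabla f\|_\infty\le C$. For the first, let $14/3<q<5$ and $q^*=5q/(5-q)$. Proposition~\ref{apriori} and the standard estimates for the Newtonian potential give
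\[
\|\nabla^2f\|_{L^q(\R^5)}+\|\nabla f\|_{L^{q^*}(\R^5)}\le C,
\]
first for finite $L$ and then in the limit. By Morrey's inequality, $|f(x)-f(0)|\lesssim|x|^{2-5/q}$. Now consider the disc in $\Pi$ with center $(r,z)$ and radius $r/2$. The averages of $|\nabla^2f|^q$ and $|\nabla f|^{q^*}$ over it are at most $Cr^{-5}$. The planar Morrey inequality then gives
\[
|\nabla f(r,z)|\lesssim r^{-5/q^*}+r^{1-5/q}=2r^{1-5/q}.
\]
By \eqref{vel}, $|u(x)|\lesssim(1+|x|)^{2-5/q}$. The exponent tends to $13/14$ as $q\downarrow14/3$, which proves \eqref{growth}.

For finite $L$, the function $\max_{|x|=\rho}T$ is non-increasing for $\rho>R_0$ by the maximum principle, and $\|\nabla\min(T,t)\|_2^2\lesssim t$ by \eqref{l1}. Both properties, as well as the bounds in $\dot H^1\cap L^\infty$, pass to the limit. Lemma~\ref{decay} gives the upper bound in \eqref{Tdecay}. Finally, $T>0$ by the strong maximum principle on $\R^3$, since $Q\not\equiv0$.
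\end{proof}

\section{The Problem at Infinite Prandtl Number}\label{inf}

The vorticity does not vanish on a rigid floor, so we use a different approximation for \eqref{stokes}. Given an axisymmetric $\overline T\in L^2(B_L^+)$, let $u\in H_0^1(B_L^+)$ solve the Stokes problem with force $\overline Te_3$, and extend $u$ by zero. By uniqueness, $u$ is axisymmetric and has no swirl. The Lax--Milgram lemma gives a unique $T\in\dot H^1(\R^3_+)$ such that
\begin{equation}\label{weakT}
\int_{\R^3_+}\big(\nabla T\cdot\nabla\phi+\phi\,u\cdot\nabla T\big)dx=\int_{\{z=0\}}Q\phi\,dx'\quad\text{for all }\phi\in\dot H^1(\R^3_+).
\end{equation}
The norm $\|\nabla T\|_2$ is bounded independently of $u$. The map $\overline T\mapsto T|_{B_L^+}$ is continuous and has precompact range, so it has a fixed point by Schauder's theorem. We fix such a solution $(u,T)$.

Testing \eqref{weakT} with truncations of $T$, as in Lemma~\ref{lin}, we find that $0\le T\le C(Q)$ and
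\begin{equation}\label{weak3}
\|\nabla\min(T,t)\|_{L^2(\R^3_+)}^2\le Pt,\qquad|\{T>t\}|\le C(P/t)^3.
\end{equation}
Here and until the proof of Theorem~\ref{creep}, the constants $C$ and $c$ are absolute. Our goal is the following estimate.

\begin{prop}\label{stokesbound}
For all $L$ and $R>0$,
\[
\int_{\R^3_+}\frac{|\nabla u|^2}{|x+Re_3|^2}\,dx\le\frac{CP}R.
\]
\end{prop}

We first record some qualitative facts. By symmetrization, $u$ is a limit in $H^1_0$ of smooth, compactly supported, divergence-free axisymmetric fields without swirl. Hence it has the form \eqref{vel}, with $f$ in $H^2_0$ of the five-dimensional half-ball. Since $u\in L^6$, the stream function $\psi$ is continuous on the closed quadrant $\{r\geq0,\ z\ge0\}$. It vanishes on the axis, on the floor, and outside $B_L$. The Stokes equation implies that
\begin{equation}\label{weakf}
\iint\Delta_5f\,\Delta_5\phi\;r^3\,dr\,dz=-\iint T_r\,r^2\phi\,dr\,dz
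\end{equation}
for all $\phi(r,z)$ in the same space as $f$. Double integrals are taken over the quadrant.

Also, $T$ is of class $C^1$ up to the floor. Indeed, let $T_0$ be the smooth solution of \eqref{weakT} with $u=0$. After reflection, $\Delta(T-T_0)=\nabla\cdot(uT)$ with $uT\in L^6$. This gives $\nabla T\in L^6_{loc}$, and two further applications of elliptic regularity put $T-T_0$ in $W^{2,q}_{loc}$ for all $q<6$.

\subsubsection*{A bound on the conjugate of the temperature}

The temperature equation is the compatibility condition for
\begin{equation}\label{conj}
H_r=-\psi T_r-rT_z,\qquad H_z=-\psi T_z+rT_r.
\end{equation}
Let $H$ be the $C^1$ solution on the closed quadrant with $H(0,0)=0$. The function $H+\psi T$ is the heat function of Kimura and Bejan~\cite{KB}.

\begin{lem}\label{heat}
We have $0\le H\le P/2\pi$.
\end{lem}
\begin{proof}
On the axis, $H=0$. On the floor, $H_r=rQ$, so $H$ increases from $0$ to $P/2\pi$. Outside a large ball, $\psi=0$ and the even extension of $T$ is harmonic. Thus $T=a/|x|+O(|x|^{-2})$ for some $a$, with the corresponding expansion of $\nabla T$. Integrating \eqref{conj} along circles gives $H=a(1-z/|x|)+O(|x|^{-1})$, and the values on the floor show that $a=P/2\pi$.

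For $k>P/2\pi$, the function $(H-k)_+$ therefore has compact support in the open quadrant. Its Jacobian with $T$ integrates to zero:
\[
0=\iint_{\{H>k\}}(H_zT_r-H_rT_z)\,dr\,dz=\iint_{\{H>k\}}r|\nabla T|^2\,dr\,dz.
\]
By \eqref{conj}, $\nabla(H-k)_+=0$, so $H\le k$. The lower bound is proved in the same way.
\end{proof}

\subsubsection*{A weighted bound on the fluid velocity}

Lemma~\ref{heat} controls the right side of \eqref{weakf} when $\phi$ is $f$ times a decaying weight. For the left side we use weighted positivity of the bilaplacian, an idea due to Maz'ya~\cite{Maz2}. Our weight is more singular than the fundamental solution, and we compensate by placing its pole below the floor.

\begin{lem}\label{positive}
Let $\rho(y)=|(y',z+R)|$. For all $\phi\in C_c^\infty(\R^5\cap\{z>0\})$,
\[
\int_{\R^5}\Delta_5\phi\,\Delta_5(\rho^{-2}\phi)\,dy\ge c\int_{\R^5}\Big(\frac{|\nabla^2\phi|^2}{\rho^2}+\frac{|\nabla\phi|^2}{\rho^4}\Big)dy.
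\]
\end{lem}
\begin{proof}
In polar coordinates about the pole, write $\phi=\rho^{1/2}g(\tau,\xi)$, with $\tau=\log\rho$ and $\xi\in S^4$. Let $g_k$ be the projection of $g$ onto the spherical harmonics of degree $k$. For such a harmonic $Y_k$,
\[
\Delta_5^2(\rho^{\mu-1/2}Y_k)=(\mu^2-a_k^2)(\mu^2-b_k^2)\rho^{\mu-9/2}Y_k,\qquad a_k=k+\tfrac12,\quad b_k=k+\tfrac52.
\]
We take the Fourier transform in $\tau$, which corresponds to $\mu=1+i\eta$. The left side of the inequality becomes
\[
\sum_{k\ge0}\int_\R\big[\eta^4+(a_k^2+b_k^2-6)\eta^2+(a_k^2-1)(b_k^2-1)\big]\|\hat g_k(\eta)\|_{L^2(S^4)}^2\,d\eta.
\]
The coefficient of $\eta^2$ is positive for all $k$. The last term in the bracket equals $-63/16$ for $k=0$. For $k\ge1$, it is at least $225/16$ and is comparable to $k^4$. For each $\tau$, the function $g$ vanishes on at least half of $S^4$. The Cauchy--Schwarz inequality then gives $\|g_0\|^2\le\frac12\|g\|^2$ in $L^2(S^4)$, that is,
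\[
\|g_0\|^2\le\sum_{k\ge1}\|g_k\|^2.
\]
Hence the sum above is at least
\[
c\sum_{k\ge0}\int_\R\big(\eta^4+(1+k)^4\big)\|\hat g_k(\eta)\|^2_{L^2(S^4)}\,d\eta\ge c'\|g\|^2_{H^2(\R\times S^4)}.
\]
This dominates the right side of the inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stokesbound}]
Take $\phi=\rho^{-2}f$ in \eqref{weakf}. By \eqref{conj}, the right side equals
\[
\iint\rho^{-2}(H_r+rT_z)\,dr\,dz
=-\iint\big(H\,\partial_r\rho^{-2}+rT\,\partial_z\rho^{-2}\big)dr\,dz-\int_0^\infty r\rho^{-2}T\big|_{z=0}\,dr.
\]
There are no other boundary terms, since $H=0$ on the axis and both $H$ and $rT$ are bounded. The last term is non-positive. By Lemma~\ref{heat}, the rest is at most
\[
CP\iint\rho^{-3}\,dr\,dz+C\int_{\R^3_+}T\rho^{-3}dx\le\frac{CP}R.
\]
Here we summed over dyadic shells in $\{\rho\ge R\}$, using the bound $\int_{\{\rho<s\}}T\le CPs^2$, which follows from \eqref{weak3}. Lemma~\ref{positive} extends to $f$ by density, so
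\[
\int_{\R^5}\Big(\frac{|\nabla^2f|^2}{\rho^2}+\frac{|\nabla f|^2}{\rho^4}\Big)dy\le\frac{CP}R.
\]
Hardy's inequality in $y'\in\R^4$, applied to $\rho^{-1}\nabla f$, gives the same bound for $\int_{\R^5}r^{-2}\rho^{-2}|\nabla f|^2dy$. The result follows, since $|\nabla u|\le C(|\nabla f|+r|\nabla^2f|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{creep}]
On $B_R^+$ we have $|x+Re_3|\le2R$. Proposition~\ref{stokesbound} and the Poincar\'e inequality thus give \eqref{linear}, uniformly in $L$. Since $T$ is uniformly bounded, local estimates for the Stokes system~\cite[Chapter IV]{Galdi} and for the Neumann problem bound all derivatives on compact subsets of $\overline{\R^3_+}$, once $L$ is large. Along a sequence $L\to\infty$, we obtain a smooth solution of \eqref{stokes} that satisfies \eqref{linear} and \eqref{weak3}. The strong maximum principle and Hopf's lemma show that $T>0$.

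By \eqref{linear} and the Sobolev inequality, $\|u\|_{L^6(B_R^+)}+\|\nabla u\|_{L^2(B_R^+)}\lesssim R^{1/2}$. The local Stokes estimates on unit balls and half-balls then give $|u(x)|\lesssim(1+|x|)^{1/2}$. Extend $T$ evenly and reflect $u$. Outside a ball containing $\supp Q$, the maximum of $T$ over spheres is non-increasing in the radius, because this holds for every $L$. Lemma~\ref{decay} now gives \eqref{Tdecay}.

For the point source, take smooth radial $Q_n\ge0$ of mass $P$ whose supports shrink to the origin. The bounds \eqref{linear} and \eqref{weak3} depend only on $P$. Along a subsequence, $u_n$ therefore converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, and $T_n$ converges weakly in $L^2_{loc}$, all up to the floor. The limit satisfies the Stokes system, the no-slip condition, \eqref{linear}, and $0\le T\in L^{3,\infty}$. Moreover,
\[
-\int_{\R^3_+}T(\Delta\phi+u\cdot\nabla\phi)\,dx=P\phi(0)
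\]
for all $\phi\in C_c^\infty(\overline{\R^3_+})$ with $\phi_z=0$ on the floor. This is the weak form of the temperature equation with $Q=P\delta_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ} N. Acevedo, M. F. Cortez and O. Jarr\'in, \emph{On stationary Gevrey solutions to the gravitational Boussinesq system and applications to uniqueness}, arXiv:2603.16658.

\bibitem{Amick} C. J. Amick, \emph{On Leray's problem of steady Navier--Stokes flow past a body in the plane}, Acta Math. \textbf{161} (1988), 71--130.

\bibitem{BT} M. Badiale and G. Tarantello, \emph{A Sobolev--Hardy inequality with applications to a nonlinear elliptic equation arising in astrophysics}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 259--293.

\bibitem{Baum} H. R. Baum, \emph{Laminar flow induced by a point source of heat}, J. Res. Nat. Bur. Standards \textbf{81B} (1977), 45--60.

\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

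\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{Fujii} T. Fujii, \emph{Theory of the steady laminar natural convection above a horizontal line heat source and a point heat source}, Int. J. Heat Mass Transfer \textbf{6} (1963), 597--606.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Hen} C. Henderson, \emph{Pulsating fronts in a 2D reactive Boussinesq system}, arXiv:1305.4692.

\bibitem{His} T. Hishida, \emph{On a class of stable steady flows to the exterior convection problem}, J. Differential Equations \textbf{141} (1997), 54--85.

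\bibitem{Jar} O. Jarr\'in, \emph{On the existence, regularity and uniqueness of $L^p$-solutions to the steady-state 3D Boussinesq system in the whole space}, arXiv:2307.11670.

\bibitem{KB} S. Kimura and A. Bejan, \emph{The ``heatline'' visualization of convective heat transfer}, J. Heat Transfer \textbf{105} (1983), 916--919.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

\bibitem{KPR} M. V. Korobkov, K. Pileckas and R. Russo, \emph{Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains}, Ann. of Math. \textbf{181} (2015), 769--807.

\bibitem{KL} V. N. Kurdyumov and A. Li\~n\'an, \emph{Free convection from a point source of heat, and heat transfer from spheres at small Grashof numbers}, Int. J. Heat Mass Transfer \textbf{42} (1999), 3849--3860.

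\bibitem{Maz2} V. G. Maz'ya, \emph{Behaviour of solutions to the Dirichlet problem for the biharmonic operator at a boundary point}, Equadiff IV, Lecture Notes in Math. \textbf{703}, Springer, 1979, 250--262.

\bibitem{Maz} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

\bibitem{NPR} A. Novikov, G. Papanicolaou and L. Ryzhik, \emph{Boundary layers for cellular flows at high P\'eclet numbers}, Comm. Pure Appl. Math. \textbf{58} (2005), 867--922.

\bibitem{PL} X. Pan and Z. Li, \emph{Liouville theorem of axially symmetric Navier--Stokes equations with growing velocity at infinity}, arXiv:1908.11591.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. \textbf{32} (1968), 52--61.

\bibitem{WL} R. J. Whittaker and J. R. Lister, \emph{Steady axisymmetric creeping plumes above a planar boundary. Part 1. A point source; Part 2. A distributed source}, J. Fluid Mech. \textbf{567} (2006), 361--378 and 379--397.

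\bibitem{Yih} C.-S. Yih, \emph{Free convection due to a point source of heat}, Proc. First U.S. National Congress of Applied Mechanics (1951), 941--947.

\bibitem{Zel} Ya. B. Zeldovich, \emph{The asymptotic laws of freely-ascending convective flows}, Zh. Eksp. Teor. Fiz. \textbf{7} (1937), 1463--1465.

\end{thebibliography}
\end{document}
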